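\documentclass[onecolumn,amsmath,amssymb,pre,aps]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\nmf}{\bar n_{\rm mf}}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon_N}

\begin{document}

\title{Exact size scaling of the oscillation collapse in globally coupled\\ quantum van der Pol oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dissipative coupling can quench the self-oscillations of quantum van der Pol oscillators.
Simulations of up to seven oscillators suggested that the steady-state phonon number per oscillator approaches its mean-field value from above as $1/N$.
We prove the $1/N$ law for the untruncated many-body master equation, with its exact coefficient, whenever the collapsed state is linearly stable and is the global attractor of the mean-field equation.
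We verify these conditions and the positivity of the coefficient in three regimes, one of which contains the simulated parameters.
For weak gain the result is sharp: the law holds on the entire stable side of the mean-field boundary, and fails on and beyond it.
\end{abstract}

\maketitle

\section{Introduction}

Coupled self-sustained oscillators can lock their phases, but they can also bring each other to rest.
For large classical populations with distributed frequencies, this oscillator death was analyzed in Refs.~\cite{Ermentrout,MS}.
The quantum van der Pol (vdP) oscillator~\cite{LS,WNB} allows the same questions to be asked near the ground state.
Lee, Chan, and Wang~\cite{LCW} found the mean-field synchronization threshold of a dissipatively coupled ensemble by keeping three levels per oscillator.

Ishibashi and Kanamoto~\cite{IK} studied the amplitudes in this ensemble and found a mean-field transition to a collapsed state with few phonons.
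They also solved the many-body master equation numerically for $2\leq N\leq7$ oscillators at one parameter point.
The phonon number per oscillator lay above the mean-field value, with an excess of roughly $N^{-1}$, and they left the scaling at larger $N$ open.
Later work on quantum amplitude death has concentrated on pairs of oscillators~\cite{Amitai,Bandyo,Shen}.

The known mean-field limit theorems for open quantum systems~\cite{AM,Fiorelli} do not decide this question.
Even the recent $O(1/N)$ relative-entropy estimates~\cite{AC,GLW} concern finite-dimensional sites and finite times, whereas the steady state requires $t\to\infty$ before $N\to\infty$.
Stationary $1/N$ corrections are known for classical Markov population models with an exponentially stable attractor~\cite{GVH}, and kinetic theory gives the finite-size fluctuations of classical phase oscillators~\cite{BC}.
We know of no corresponding theorem for quantum oscillators.

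Here we determine the leading size correction of the exact steady state, without a factorization ansatz, a Fock-space cutoff, or a semiclassical approximation.
The main difficulty is that a macroscopic burst of synchronization with probability only $1/N$ would already change the answer.
We show that any such burst must follow a solution of the mean-field equation that exists for all times, and then exclude these solutions.

Section~\ref{model} introduces the model.
Section~\ref{collective} states the size scaling and a converse, and Sec.~\ref{regimes} gives three regimes in which all hypotheses are verified.
Section~\ref{cd} discusses what remains open.
The proofs are in the Appendices.

\section{Globally coupled quantum vdP oscillators}\label{model}

We use the master equation of Ref.~\cite{IK},
\begin{equation}
\dot\rho=\cL\rho=\sum_{j=1}^N\left(-i[\omega_jn_j,\rho]+G\cD[a_j^\dagger]\rho+\kappa\cD[a_j^2]\rho\right)+\frac VN\sum_{j\neq j'}\cD[a_j-a_{j'}]\rho,
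\label{me}
\end{equation}
where $n_j=a_j^\dagger a_j$, $\cD[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$, and $G,\kappa,V>0$.
The frequencies lie in a fixed bounded interval, and their empirical distribution converges weakly to $g$ as $N\to\infty$.
For each $N$ we take any density matrix for which all Fock matrix elements of $\cL\rho$ vanish, and write $\langle\cdot\rangle$ for its expectation values.

For a one-oscillator operator $X$, which may depend on $\omega$, let $\av X=N^{-1}\sum_jX_j(\omega_j)$.
The quantity of interest is $\bar n_N=\langle\av n\rangle$.
The coupling equals $2V\sum_j\cD[a_j]-2VN\cD[\av a]$, so it is natural to introduce the local generator
\begin{equation}
\cL_\omega=-i\omega[n,\cdot\,]+G\cD[a^\dagger]+\kappa\cD[a^2]+2V\cD[a].
\end{equation}
With $\partial X=[X,a^\dagger]$ and $\partial'X=[a,X]$, one has exactly
\begin{equation}
\cL^\dagger\av X=\av{\cL_\omega^\dagger X}+V\left(\av{\partial X}\;\av a+\av a^{\,\dagger}\,\av{\partial'X}\right).
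\label{heis}
\end{equation}

Mean-field theory replaces $\av X$ by $\mu(X)=\int g(d\omega)\Tr[\rho_\omega X(\omega)]$, which gives
\begin{equation}
\dot\rho_\omega=\cL_\omega\rho_\omega+V[Aa^\dagger-A^*a,\rho_\omega],\qquad A=\mu(a).
\label{mf}
\end{equation}
We understand this equation weakly, tested against the operators $\omega^l|m\rangle\langle n|$.

The collapsed solution is $A=0$, $\rho_\omega=\sigma$, where $\sigma=\sum_np_n|n\rangle\langle n|$ is the steady state of $\cL_\omega$.
We denote its functional $\mu$ by $\langle\cdot\rangle_0$.
The generating function $P(z)=\sum p_nz^n$ obeys $\kappa(1+z)P''+(2V-Gz)P'=GP$, whose regular solution is a Kummer function~\cite{DM}.
Hence
\begin{equation}
\nmf=\langle n\rangle_0=\frac12\,\frac{\sum_{k\ge0}k\,(2G/\kappa)^k/(\beta)_k}{\sum_{k\ge0}(2G/\kappa)^k/(\beta)_k},\qquad \beta=\frac{2V+G}{\kappa},
\label{nmf}
\end{equation}
where $(\beta)_k$ is the rising factorial.

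\section{Collective collapse}\label{collective}

The size correction is built from the response and the noise of a single oscillator.
Let $X_t=e^{t\cL_\omega^\dagger}X$.
If $X=\psi(n)a$, then $X_t=e^{-i\omega t}\psi_t(n)a$ with
\begin{align}
\dot\psi(n)={}&2Vn[\psi(n-1)-\psi(n)]+G(n+2)[\psi(n+1)-\psi(n)]\nonumber\\
&+\kappa n(n-1)[\psi(n-2)-\psi(n)]-(V-G/2+\kappa n)\psi(n).
\label{psi}
\end{align}
For such $X$ and $t\geq0$ define
\begin{equation}
K_X(t)=V\langle\partial X_t\rangle_0,\qquad S_X(t)=\langle a^\dagger X_t\rangle_0,\qquad S_X(-t)=\langle a_t^\dagger X\rangle_0,
\end{equation}
and set $K_X=0$ at negative times.
We write $K=K_a$, $S=S_a$, $\tilde f(\Omega)=\int e^{i\Omega t}f(t)\,dt$, and $\Lambda=1-\tilde K$.

Two conditions express that mean-field theory predicts the collapse.
\begin{itemize}
\item[(S1)] The collapsed state is linearly stable: $\Lambda(\Omega)\neq0$ for ${\rm Im}\,\Omega\geq0$.
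\item[(S2)] It is the only \emph{complete solution} of Eq.~(\ref{mf}), meaning a solution defined for all real $t$ with $\mu(n)$ bounded.
\end{itemize}
The second condition excludes, for example, a coexisting synchronized orbit.

\subsection{Size scaling}

Let $h(n)$ solve $\cL_0^\dagger h=\nmf-n$ with bounded differences $d_n=h(n+1)-h(n)$, as constructed in Appendix~\ref{A}.
Put $Y=[a,h]=d_na$.
Applying Eq.~(\ref{heis}) to $h$ gives, for every $N$,
\begin{equation}
\bar n_N-\nmf=2V\re\langle\av a^{\,\dagger}\,\av Y\rangle.
\label{exact}
\end{equation}
Our main result evaluates the right side.

\medskip\noindent
\textbf{Theorem 1.} \emph{If (S1) and (S2) hold, then}
\begin{align}
\lim_{N\to\infty}N\langle\av a^{\,\dagger}\av a\rangle&=J\equiv\int\frac{d\Omega}{2\pi}\frac{\tilde S}{|\Lambda|^2},\label{J}\\
\lim_{N\to\infty}N(\bar n_N-\nmf)&=c\equiv2V\re\int\frac{d\Omega}{2\pi}\,\frac{\Lambda\tilde S_Y+\tilde K_Y\tilde S}{|\Lambda|^2}.\label{c}
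\end{align}

The factor $1/\Lambda$ describes the collective amplification of single-oscillator noise, as the dielectric function does in classical kinetic theory.
Linear stability is necessary for fluctuations of this size, whether or not (S2) holds.

\medskip\noindent
\textbf{Theorem 2.} \emph{If (S1) fails, then $N\langle\av a^{\,\dagger}\av a\rangle\to\infty$.}

\medskip
Both theorems are proved in Appendix~\ref{A}.

\section{Collapse regimes}\label{regimes}

We now give conditions on the parameters alone under which the $1/N$ law holds with $c>0$.
In each case $\bar n_N>\nmf$ for all sufficiently large $N$.
The proofs are in Appendix~\ref{B}.

\subsection{Weak gain}

\noindent\textbf{Theorem 3.} \emph{Let $g$ be uniform on $[-\Delta/2,\Delta/2]$.
For every $V$ and $\kappa$ there is $G_0>0$ such that, for all $G\leq G_0$ and $\Delta\geq0$,}
\begin{equation}
\lim_{N\to\infty}N(\bar n_N-\nmf)=
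\begin{cases}
c=J\,[1+O(\sqrt G)]>0,&\Lambda(0)>0,\\
+\infty,&\Lambda(0)\leq0.
\end{cases}
\label{sharp}
\end{equation}

For $\Delta^2=O(G)$ we have
\begin{equation}
\Lambda(0)=\frac{\Delta^2-\Delta_c^2}{12V^2}+O(G^2),\qquad \Delta_c^2=6GV\,\frac{3V-5\kappa}{3V+\kappa},
\label{Dc}
\end{equation}
where $\Delta_c^2$ may be negative.
This leading-order threshold is already contained in the three-level analysis of Ref.~\cite{LCW}.
Equation~(\ref{sharp}) shows that the mean-field threshold also governs the many-body steady state.
As $G\to0$ with $\Delta^2/G$ fixed above threshold, the coefficient tends to
\begin{equation}
c=\frac{6GV}{\Delta^2-\Delta_c^2}.
\label{simple}
\end{equation}

\subsection{Large frequency mismatch}

\noindent\textbf{Theorem 4.} \emph{Let $g$ be uniform as above.
For every $G$, $\kappa$, and $V$, conditions (S1) and (S2) hold when $\Delta$ is large enough, and $c\to-V\,\partial\nmf/\partial V>0$ as $\Delta\to\infty$.}

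\medskip
In this limit correlations drop out of $c$.
The excess arises because each oscillator is damped by $N-1$ partners instead of $N$.

\subsection{Strong nonlinear loss}

\noindent\textbf{Theorem 5.} \emph{Let $V\geq G$, and let $y$ be the positive root of $(\kappa+2V-G)y^2=2(1+G/\kappa)(G+Vy)$. Suppose that}
\begin{equation}
q\equiv\frac{2V}{2V+3G}\,\frac{2\kappa+6V+9G}{2\kappa+6V-3G}\,(1+y+y^2)<1,\qquad
\delta_0\equiv4\sqrt{\frac{2G}{\kappa+2V-G}}+\frac{2V}\kappa<1.
\label{q}
\end{equation}
\emph{Then (S1) and (S2) hold and $c>0$, for every frequency distribution.}

\medskip
Both inequalities hold for large $\kappa$.
The many-body simulation in Fig.~4 of Ref.~\cite{IK} used $\kappa/G=100$ and $V/G=5$.
For these values $y<0.191$, so $q<(10/13)(239/227)(1.2275)<0.995$, and $\delta_0<0.65$.
The $1/N$ approach from above seen there is therefore the true asymptotic behavior.

\section{Conclusions and discussion}\label{cd}

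We have analyzed the exact steady state of many globally coupled quantum vdP oscillators and established three facts.
(i)~Under the mean-field conditions (S1) and (S2), $\bar n_N=\nmf+c/N+o(1/N)$ with $c$ given by Eq.~(\ref{c}).
(ii)~The mean-field value is a strict lower bound at large $N$ for weak gain, for large frequency mismatch, and for strong nonlinear loss.
(iii)~For weak gain, the $1/N$ law ends exactly at the mean-field stability boundary.

These statements are asymptotic in $N$, and they do not prove that $\bar n_N$ decreases at every step.
Outside the three regimes, (S2) and the sign of $c$ must still be checked, although both are now questions about single-oscillator equations.
Beyond the boundary we have shown that $N\langle\av a^{\,\dagger}\av a\rangle$ diverges, but not how fast.

For the collective cooling proposed in Ref.~\cite{IK}, Eq.~(\ref{simple}) indicates the ensemble size needed.
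Since $\nmf\simeq G/(2V)$ at weak gain, the leading correction is smaller than $\nmf$ only when $N\gtrsim12V^2/(\Delta^2-\Delta_c^2)$.

\appendix

\section{Derivation of the size scaling}\label{A}

The symbols $C$ and $\gamma$ denote positive constants independent of $N$.
Those in the first two subsections do not depend on the frequencies, and at fixed $V,\kappa$ they are uniform for $0\leq G\leq V$.

\subsection{One oscillator}

An operator $X=\sum_nX(n)|n\rangle\langle n+k|$ has charge $k\geq0$, and its adjoint has charge $-k$.
Let $|X|_p=\sup_{n,\omega}|X(n)|/(1+n)^p$.
The maps $\partial$ and $\partial'$ are bounded from $|\cdot|_p$ to $|\cdot|_{p+1/2}$.
Call $X$ centered if $\Tr\sigma X(\omega)=0$ for all $\omega$.
For centered $X$ of fixed charge,
\begin{equation}
|X_t|_p\leq Ce^{-\gamma t}|X|_p,\qquad |X_t|_0\leq Ct^{-1/2}e^{-\gamma t}|X|_{1/2}.
\label{decay}
\end{equation}

To prove this, consider the three channels with rates $r(n)=G(n+1)$, $2Vn$, and $\kappa n(n-1)$.
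Apart from a phase, $\cL_\omega^\dagger$ acts on $X(n)$ as the generator of a classical jump process.
Each channel contributes a jump rate $\sqrt{r(n)r(n+k)}$ and a killing rate $[\sqrt{r(n+k)}-\sqrt{r(n)}]^2/2$.
Without killing, the moment $f={\sf E}(1+n_t)^p$ with $p\geq1$ satisfies $\dot f\leq C-\gamma f^{1+1/p}$.
Thus $f\leq C\min\{(1+n_0)^p,1+t^{-p}\}$, and Jensen's inequality extends this to $p<1$.
This gives Eq.~(\ref{decay}) for $t\leq1$ and shows that $|X_1|_0\leq C|X|_p$.

It remains to show exponential decay in $|\cdot|_0$.
For $k\geq1$ the total killing rate is at least $\min(V,\kappa/2)$.
For $k=0$ the moment bound and the linear loss bring the process to $n=0$ at time $2$ with a probability bounded below, uniformly in the starting point.
Doeblin's theorem then gives exponential convergence to a unique $\sigma$, all of whose moments are finite.

Finally, with $\ell=\ln(1+n)/(2\kappa)$, the function $B=\cL_0^\dagger\ell+n-\nmf$ is bounded and centered.
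Hence $h=\ell+\int_0^\infty B_t\,dt$ solves $\cL_0^\dagger h=\nmf-n$ and has bounded differences.

\subsection{Pair correlations}

Let $M=\sum_jn_j$.
Averaging over the global phase preserves stationarity, $\bar n_N$, and $\langle\av a^{\,\dagger}\av a\rangle$, so we may assume $[\rho,M]=0$.
Let $P_m$ be the probability that $M=m$.
The fluxes between $\{M\leq m\}$ and its complement balance, and $\sum_jn_j(n_j-1)\geq M(M/N-1)$.
Therefore
\begin{equation}
G(m+N)P_m\geq\kappa(m+1)\left(\frac{m+1}N-1\right)P_{m+1},
\label{tail}
\end{equation}
so $P_{m+1}\leq P_m/2$ for $m\geq n_*N$, with $n_*$ independent of $N$.
The same bound holds if the gain is switched off above a cutoff on $M$, and removing the cutoff shows that steady states exist.
By truncation it also gives $\langle\cL^\dagger O\rangle=0$ for the polynomially bounded operators $O$ used below.
In particular,
\begin{equation}
2\kappa\langle\av{n(n-1)}\rangle\leq G(1+\bar n_N)\leq C.
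\label{second}
\end{equation}

The Cauchy--Schwarz inequality gives, for $X$ of fixed charge and any vector $\varphi$,
\begin{equation}
\|\av X\varphi\|\leq C|X|_1\,\|(1+M/N)\varphi\|.
\label{sector}
\end{equation}
Up to errors exponentially small in $N$, any fixed product of averages may thus be evaluated in the sector $M\leq(n_*+2)N$.
There $\av X$ has norm at most $C|X|_1$.

Write $\|O\|_\rho^2=\langle O^\dagger O\rangle$ and define
\begin{equation}
\eps^2=\|\av a\|_\rho^2+1/N.
\end{equation}
We do not assume that $\eps$ is small.
Let $X,W$ be centered and of fixed charge, with $|X|_{1/2},|W|_{1/2}\leq1$.
The operator $O_t=N^{-2}\sum_{j\neq j'}(X_t^\dagger)_j(W_t)_{j'}$ evolves under the local generators and tends to zero.
Stationarity therefore gives
\[
\langle O_0\rangle=V\int_0^\infty dt\sum_j\left\langle[O_t,a_j^\dagger]\,\av a+\av a^{\,\dagger}[a_j,O_t]\right\rangle.
\]
Restoring the terms with $j=j'$, we obtain
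\begin{equation}
\langle\av X^\dagger\av W\rangle=\frac{\langle\av{X^\dagger W}\rangle}N
+V\!\int_0^\infty\!dt\left[\langle\av{X_t}^\dagger\,\av{\partial W_t}\;\av a\rangle+\langle\av{W_t}\;\av{\partial(X_t^\dagger)}\;\av a\rangle+(X\leftrightarrow W)^*\right]+O\!\left(\frac\eps N\right).
\label{pair}
\end{equation}
The error consists of terms such as $N^{-1}\langle\av{X_t^\dagger\partial W_t}\;\av a\rangle$, with $|X_t^\dagger\partial W_t|_1\leq Ct^{-1/2}e^{-\gamma t}$.

Let $\Sigma<\infty$ be the supremum of $\|\av X\|_\rho$ over such $X$ of charge $\pm k$.
Equations~(\ref{decay}) and (\ref{sector}) give $\|\av{X_t}\|_\rho\leq C\Sigma$ and $\|\av{\partial X_t}\;\av a\|_\rho\leq Ct^{-1/2}e^{-\gamma t}\eps$.
Setting $W=X$ in Eq.~(\ref{pair}) yields $\Sigma^2\leq C\eps^2+C\Sigma\eps$.
Hence, for centered $X$,
\begin{equation}
\|\av X\|_\rho\leq C|X|_{1/2}\,\eps.
\label{apriori}
\end{equation}

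\subsection{Macroscopic excursions}

Call $X$ admissible if it is centered, is a finite sum of operators of fixed charge, and is continuous in $\omega$ in the norm $|\cdot|_{1/2}$.
Let $x_1,x_2,\dots$ be the averages of $\omega^l(E-\Tr\sigma E)$, where $l\geq0$ and $E$ runs through the real and imaginary parts of the operators $|m\rangle\langle n|$.
The $x_i$ are bounded and commute up to $O(1/N)$.
Modulo sequences whose norm tends to zero, they generate a commutative $C^*$-algebra, as is usual for mean-field systems~\cite{RW}.

Averaging preserves positivity, so each point of the spectrum of this algebra is a positive functional $\mu$ on one-oscillator observables, with frequency marginal $g$.
Let $\mathcal S$ be the compact set of those with $\mu(\min\{n,L\})\leq n_*+2$ for all $L$.
They are mean-field states $\{\rho_\omega\}$ with coordinates $x_i$, and the origin is the collapsed state.

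By Eq.~(\ref{sector}), truncation in $n$ and polynomial approximation in $\omega$ make every admissible average a norm limit of linear combinations of the $x_i$, on the sector and uniformly in $N$.
It therefore corresponds to a continuous function $\mu(X)$ on $\mathcal S$.
In particular, $A$ and the velocities $\dot x_i$ given by Eq.~(\ref{mf}) are continuous.

Fix a countable family of admissible operators that contains $a$, $a^\dagger$, and those defining the $x_i$.
By Eq.~(\ref{apriori}), every subsequence has a further subsequence along which $1/(N\eps^2)\to\theta\in[0,1]$ and
\begin{equation}
\eps^{-2}\langle\av X^\dagger F\,\av X\rangle\to\int F\,d\nu_X
\label{nuX}
\end{equation}
for all $X$ in the span of the family and all polynomials $F$ in admissible averages.
The $\nu_X$ are finite positive measures, carried by $\mathcal S$ because of Eq.~(\ref{tail}).

Since $[x_i,\av X]=O(1/N)=o(\eps)$, we have $x_i^2\nu_X=|\mu(X)|^2\nu_{x_i}$.
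There is thus one measure $\nu$ on $\mathcal S\setminus\{0\}$, possibly infinite, such that $\nu_X$ equals $|\mu(X)|^2\nu$ plus an atom at the origin.
Polarization gives
\begin{equation}
\eps^{-2}\langle\av X^\dagger F\,\av W\rangle\to\int\mu(X)^*F\,\mu(W)\,d\nu\qquad\text{if }F(0)=0.
\label{nu}
\end{equation}
The measure $\nu$ gives the probability of macroscopic excursions in units of $\eps^2$.

We claim that every monomial $F$ in the $x_i$ of degree at least four satisfies
\begin{equation}
\int\dot F\,d\nu=0,\qquad \dot F=\sum_i\dot x_i\,\frac{\partial F}{\partial x_i}.
\label{inv}
\end{equation}
Expand $\langle\cL^\dagger F\rangle=0$ with the product rule
\begin{equation}
\cL^\dagger(OO')=(\cL^\dagger O)O'+O\cL^\dagger O'+\sum_L[L^\dagger,O][O',L],
\label{product}
\end{equation}
where the jump operators $L$ include their rates.
The last term removes two coordinates and, after summation over $L$, supplies a bounded factor of order $1/N$.
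Reordering two factors also costs $1/N$.
In either case a coordinate remains, and it can be moved to the right end with error $O(N^{-2})$.
By Eq.~(\ref{apriori}), all these terms are $O(\eps/N)=o(\eps^2)$.
Each remaining term consists of one factor $\cL^\dagger x_i$, given by Eq.~(\ref{heis}), and at least three coordinates.
Placing a coordinate at each end and using Eq.~(\ref{nu}) proves Eq.~(\ref{inv}).

We now use the superposition principle in $\mathbb R^\infty$ (Theorem 7.1 of Ref.~\cite{AT}), in its stationary form.
Let $\pi$ be a probability measure and $v$ a Borel vector field with $\pi$-integrable components, such that $\int v\cdot\nabla f\,d\pi=0$ for all smooth cylindrical $f$.
Then there is a random curve on $[0,1]$, with absolutely continuous components, that solves $d\xi/d\tau=v(\xi)$ and has law $\pi$ at each $\tau$.
Concatenation extends it to all real $\tau$.

Suppose $\nu\neq0$.
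Choose $\eta_i>0$ so small that $\Phi=\sum\eta_ix_i^2$ and $\dot\Phi$ converge uniformly on $\mathcal S$, and $\int\Phi\,d\nu<\infty$.
The map $x\mapsto\xi=(\Phi^2,\Phi^2x_1,\Phi^2x_2,\dots)$ is continuous and injective, and $|\dot\xi_i|\leq C_i\Phi$.
By truncating $\Phi$ and using dominated convergence, Eq.~(\ref{inv}) extends to polynomials in $\xi$, and then to smooth cylindrical functions.
The principle therefore applies with $\pi\propto\Phi\nu$ and $v=\dot\xi/\Phi$, where $v(0)=0$.

On each maximal interval where the curve avoids the origin, the time change $dt=d\tau/\Phi$ turns it into a solution of Eq.~(\ref{mf}).
If the resulting $t$ interval has a finite end, so does the $\tau$ interval, because $\Phi$ is bounded.
The solution then tends to the origin at that end and can be continued by the constant solution.
Hence \emph{$\nu$ is carried by complete solutions}.

In particular, (S2) implies $\nu=0$.
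Equation~(\ref{nu}) then gives
\begin{equation}
\|\av X\,\av a\|_\rho=o(\eps)\qquad\text{for every admissible }X.
\label{small}
\end{equation}

\subsection{Proof of Theorem 1}

The functions $\eps^{-2}\langle\av a^{\,\dagger}\av{a_t}\rangle$ and $\eps^{-2}\langle\av a^{\,\dagger}\av{Y_t}\rangle$ are bounded by $Ce^{-\gamma t}$.
Let $u(t)$ and $w(t)$ be weak-$*$ limits along a further subsequence, set to zero for $t<0$.

Apply Eq.~(\ref{pair}) with $X=a$ and $W=Y_r$.
By Eq.~(\ref{small}) and dominated convergence, each differentiated factor may be replaced by its mean $\langle\cdot\rangle_0$, which vanishes for charge $\pm2$.
If $\theta>0$, then $\eps\to0$, and Eqs.~(\ref{second}) and (\ref{apriori}) give $\langle\av{a^\dagger Y_r}\rangle\to S_Y(r)$.
If $\theta=0$, this term drops out.
The right side thus converges for every $r\geq0$, so the limits are pointwise and
\begin{equation}
w(r)=\theta S_Y(r)+\int_0^\infty\left[K(t)^*w(r+t)+K_Y(r+t)u(t)^*\right]dt.
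\label{WH}
\end{equation}
The same equation holds with $(w,Y)$ replaced by $(u,a)$.

Add the equation for $u$ to its complex conjugate reflected in time.
The Fourier transform of the sum is $\Lambda^*\tilde u+\Lambda\tilde u^*=\theta\tilde S$.
Since $K$ is integrable and (S1) holds, the Paley--Wiener theorem~\cite{GLS} gives $1/\Lambda=1+\tilde Q$, with $Q$ integrable and supported on $t\geq0$.
The function $u_1=u+Q*u$ vanishes for $t<0$, is continuous for $t\geq0$, and satisfies $2\re\tilde u_1=\theta\tilde S/|\Lambda|^2$.

By the Schwarz inequality for completely positive maps, $X\mapsto X_t$ is a contraction semigroup for the inner product $\langle X^\dagger W\rangle_0$.
Its correlation functions are therefore positive definite, so that $\tilde S\geq0$ and
\begin{equation}
\int\frac{d\Omega}{2\pi}\tilde S=\nmf,\qquad
\left(\int\frac{d\Omega}{2\pi}|f\tilde S_X|\right)^2\leq\langle X^\dagger X\rangle_0\int\frac{d\Omega}{2\pi}|f|^2\tilde S
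\label{CS}
\end{equation}
for bounded $f$.
Fourier inversion gives
\[
u_1(t)=\theta\int\frac{d\Omega}{2\pi}\,e^{-i\Omega t}\frac{\tilde S}{|\Lambda|^2}\qquad(t\geq0),
\]
and hence $u(0)=u_1(0)=\theta J$.
The definition of $\eps$ requires $\theta+u(0)=1$.
Thus $\theta=1/(1+J)>0$, and $N\langle\av a^{\,\dagger}\av a\rangle\to u(0)/\theta=J$.

Solving Eq.~(\ref{WH}) for $w$ with the kernel $Q^*$ gives
\[
w(0)=\theta S_Y(0)+\int_0^\infty\left(\theta Q^*S_Y+K_Yu_1^*\right)dt
=\theta\int\frac{d\Omega}{2\pi}\left(\frac{\tilde S_Y}{\Lambda^*}+\frac{\tilde K_Y\tilde S}{|\Lambda|^2}\right).
\]
With Eq.~(\ref{exact}) this is Eq.~(\ref{c}).
The limits do not depend on the subsequence, so the full sequences converge.

\subsection{Proof of Theorem 2}

Suppose $\int_0^\infty e^{-\lambda t}K\,dt=1$ with $\re\lambda\geq0$, and suppose $\theta>0$ along some subsequence.
The operator $Z=\int_0^\infty e^{-\lambda t}a_t\,dt$ is bounded and admissible by Eq.~(\ref{decay}), and we include it in the countable family.
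It satisfies $V\langle\partial Z\rangle_0=1$ and
\[
\cL^\dagger\av Z=\lambda\av Z+(V\av{\partial Z}-1)\,\av a+V\av a^{\,\dagger}\,\av{\partial'Z}.
\]
The coefficients of $\av a$ and $\av a^{\,\dagger}$ vanish at the origin.

For $O=\av Z^\dagger$ and $O'=\av Z$, each term of the sum in Eq.~(\ref{product}) is nonnegative.
Keeping only the gain, we find
\[
0\geq2\re\langle\av Z^\dagger\cL^\dagger\av Z\rangle+\frac GN|\langle\av{\partial Z}\rangle|^2.
\]
Divide by $\eps^2$ and use Eqs.~(\ref{nuX}) and (\ref{nu}).
With $F=|\mu(Z)|^2$,
\begin{equation}
0\geq2\,\nu_Z(\{0\})\re\lambda+\int\dot F\,d\nu+\frac{\theta G}{V^2}.
\label{contra}
\end{equation}

Here $\dot F$ is $\nu$-integrable, because $\mu(Z)$ and $A$ are square integrable.
If $\nu\neq0$, consider $F$ along the random curve.
It is continuous, vanishes at the origin, and elsewhere has the integrable derivative $\dot F/\Phi$; the moment bounds of Appendix~\ref{B} justify the differentiation.
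Its mean is the same at $\tau=0$ and $\tau=1$, so $\int\dot F\,d\nu=0$.
Equation~(\ref{contra}) now contradicts $\theta>0$.
Thus $N\eps^2\to\infty$.

\section{Derivation of the collapse conditions}\label{B}

\subsection{Complete solutions}

Let $\mu_t$ be a complete solution, and put $m_k=\mu(a^{\dagger k}a^k)$ and $R=\sup_t|A|$.
Testing Eq.~(\ref{mf}) with $\min\{n,L\}^p$ and letting $L\to\infty$ gives
\[
\mu_t(n^p)+\gamma\int_s^t\mu_{t'}(n^{p+1})\,dt'\leq\mu_s(n^p)+C(t-s).
\]
By induction on $p$, all moments are bounded in time, so polynomially bounded observables may be used.
In particular,
\begin{align}
\dot m_1&=G(1+m_1)-2\kappa m_2-2V(m_1-|A|^2),\label{m1}\\
\dot m_2&=4Gm_1-2(\kappa+2V-G)m_2-4\kappa m_3+4V\re[A^*\mu(a^\dagger a^2)].\label{m2}
\end{align}

We repeatedly use the following fact.
If $f$ is bounded on $\mathbb R$ and $\dot f\leq H(f)$, with $H$ continuous and negative above $f_*$, then $f\leq f_*$.
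Since $|A|^2\leq m_1$ and $m_2\geq m_1(m_1-1)$, it gives $m_1\leq1+G/\kappa$.
The moment bounds are therefore uniform in the solution, in $g$, and in $G\leq V$.

Duhamel's formula and Eq.~(\ref{decay}) give
\begin{equation}
\mu_t(X)=\langle X\rangle_0+V\int_0^\infty ds\left[A(t-s)\,\mu_{t-s}(\partial X_s)+A(t-s)^*\mu_{t-s}(\partial'X_s)\right].
\label{duh}
\end{equation}
To prove (S2) it thus suffices to show $R=0$.
Iterating Eq.~(\ref{duh}) for $X=a$, and noting that the even orders vanish because $\sigma$ is diagonal, we obtain
\begin{equation}
A=K*A+T[A]+O(R^4),\qquad\text{hence}\qquad R\leq\|K\|_1R+CR^3.
\label{volt}
\end{equation}
Here $T$ is cubic in $A$ and $A^*$.
The kernels of $K$ and $T$ decay exponentially, uniformly in $g$ and in $0\leq G\leq V$.
By Duhamel's formula in the norms $|\cdot|_p$, they depend smoothly on $G$ and, for uniform $g$, on $\Delta$.

\subsection{Sign of the coefficient}

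The equation for $h$ at $n=0$ gives $d_0=\nmf/G$.
Write $Y=d_0(a-U)$, where $U=\psi(n)a$ and $\psi(n)=1-d_n/d_0$, so that $\psi(0)=0$.
The integral in Eq.~(\ref{c}) is linear in $Y$ and equals $J$ for $Y=a$.
Equation~(\ref{CS}) and the bound $J\geq\nmf/(1+\|K\|_1)^2$ therefore give
\begin{equation}
\left|\frac c{2Vd_0J}-1\right|\leq\delta\equiv(1+\|K\|_1)\sqrt{\frac{\langle U^\dagger U\rangle_0}{\nmf}}+\|K_U\|_1.
\label{sign}
\end{equation}
Since $\psi(0)=0$, we have $\langle U^\dagger U\rangle_0\leq\sup|\psi|^2\,\langle a^{\dagger2}a^2\rangle_0$.
For $V\geq G$, Eqs.~(\ref{m1}) and (\ref{m2}) with $A=0$ then imply
\begin{equation}
\frac{\langle U^\dagger U\rangle_0}{\nmf}\leq\frac{2G\sup|\psi|^2}{\kappa+2V-G},\qquad
\frac1{2V+3G}\leq d_0\leq\frac1{2V-G}.
\label{stat}
\end{equation}

\subsection{Proof of Theorem 3}

\emph{Static response.}
Consider one oscillator with $\omega=0$ and a constant drive $A$, and count $A$ and $\sqrt G$ as first order.
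The drive raises one Fock index by one, the gain raises both, and the losses raise neither.
Hence $\mu(a^{\dagger p}a^k)$ is of order $p+k$.
The stationary moment equations give $(V-G/2)\mu(a)+\kappa\mu(a^\dagger a^2)=VA$ and, to leading order,
\[
m_1=|A|^2+\frac G{2V},\qquad \mu(a^2)=\frac{2VA^2}{2V+\kappa},\qquad
(3V+\kappa)\,\mu(a^\dagger a^2)=2GA+V[2Am_1+A^*\mu(a^2)].
\]
Through third order, therefore,
\begin{equation}
\mu(a)=\left(1+\frac{\Delta_c^2}{12V^2}-b|A|^2\right)A,\qquad b=\frac{2\kappa}{2V+\kappa}>0.
\label{static}
\end{equation}

\emph{Linear stability.}
As $G\to0$, the kernel $K$ approaches $Ve^{-Vt}\sin(\Delta t/2)/(\Delta t/2)$ in $L^1$, uniformly in $\Delta$.
So $\|K\|_1$ stays below one unless $\Delta$ is small.
For small $G$ and $\Delta$, the function $\Lambda(i\lambda)$ is uniformly close to $\lambda/(V+\lambda)$ on a half-plane $\re\lambda\geq-\gamma$.
By Rouch\'e's theorem it has exactly one zero $\lambda_0$ there.
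This zero is small and real, and its sign is opposite to that of $\Lambda(0)$.
Thus (S1) is equivalent to $\Lambda(0)>0$.
Equation~(\ref{static}) and the expansion of the sine give Eq.~(\ref{Dc}).

\emph{(S1) implies (S2).}
From $\mu(a^2)-A^2=\mu(a(a-A))$ we obtain
\[
|A|^2\leq\sqrt{m_2}+\sqrt{(1+m_1)(m_1-|A|^2)}.
\]
Hence $m_1^2\leq C(m_2+m_1-|A|^2)$, and Eq.~(\ref{m1}) gives $\dot m_1\leq CG-\gamma m_1^2$.
Every complete solution therefore satisfies
\begin{equation}
|A|^2\leq m_1\leq C\sqrt G.
\label{vac}
\end{equation}

Suppose that along a sequence $G\to0$, with arbitrary $\Delta$, condition (S1) holds and there are complete solutions with $R>0$.
Then $R\to0$, and Eq.~(\ref{volt}) forces $\Delta\to0$.
The function $A_1=Ve^{-Vt}*A$ satisfies $A-A_1=o(R)$ and $\dot A_1=V(A-A_1)$.
So $|A(t-s)-A(t)|\leq(1+s)\,o(R)$ uniformly in $t$, and Eq.~(\ref{static}) gives $T[A]=-b|A|^2A+o(R^3)$.

Define $f(t)=\int_t^\infty e^{\lambda_0(t-s)}K(s)\,ds$ for $t\geq0$.
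Then $f(0)=1$, $\dot f=\lambda_0f-K$, and $f\to e^{-Vt}$ in $L^1$.
The function $z=f*A=A/V+o(R)$ obeys
\[
\dot z=\lambda_0z+A-K*A=\lambda_0z-bV^3|z|^2z+o(R^3).
\]
Since $\lambda_0<0$, we have $d|z|^2/dt\leq-2bV^3|z|^4+o(R^4)$, and so $\sup|z|=o(R)$.
This contradicts $\sup|z|=R/V+o(R)$.

\emph{Stable side.}
The function $\psi$ that defines $U$ is bounded uniformly in $G$.
Equation~(\ref{psi}) at $n=0$ gives $|\psi_t(0)|\leq CGe^{-\gamma t}$.
Together with $\nmf=O(G)$, this gives $\|K_U\|_1=O(G)$.
Equations~(\ref{sign}) and (\ref{stat}) now yield $c=J[1+O(\sqrt G)]$.

For $\Delta^2/G$ fixed above threshold, the integral $J$ is dominated by $\Omega=O(G)$.
There $\tilde S\sim G/V^2$ and $\Lambda\sim\Lambda(0)-i\Omega/V$.
Thus $J\sim G/[2V\Lambda(0)]$, which gives Eq.~(\ref{simple}).

\emph{Marginal and unstable side.}
By Theorem 2, $\theta=0$.
The measure $\nu_a$ has mass at most one and is carried by states that satisfy Eq.~(\ref{vac}).
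In such states, an operator $B$ of fixed charge has a mean within $C|B|_{1/2}G^{1/4}$ of its vacuum value.
The vacuum values of $\partial U_t$ and $\partial(U_t^\dagger)$ have moduli at most $|\psi_t(0)|$ and $0$.
For either operator, Eq.~(\ref{nuX}) therefore gives
\[
\limsup_{N\to\infty}\|\av B\,\av a\|_\rho/\eps\leq CG^{1/4}t^{-1/2}e^{-\gamma t}.
\]
Equation~(\ref{pair}) with $X=W=U$ then yields $\limsup\|\av U\|_\rho^2/\eps^2\leq CG^{1/4}$.
For small $G$ and large $N$, Eq.~(\ref{exact}) gives $\bar n_N-\nmf\geq Vd_0\|\av a\|_\rho^2$, and Theorem 2 completes the proof.

\subsection{Proof of Theorem 4}

By dominated convergence, $\|K\|_1$ and $\|K_Y\|_1$ vanish as $\Delta\to\infty$.
This gives (S1).

For a complete solution, the moment bounds give
\[
A(t_0+s)=\mu_{t_0}(e^{-i\omega s}a)+O(s)
\]
uniformly in $\Delta$.
By Plancherel's theorem, the squared $L^2(ds)$ norm of the first term is at most $2\pi m_1/\Delta$.
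The mean of $|A|$ over any interval of length $\Delta^{-1/3}$ is therefore $O(\Delta^{-1/3})$.
Equation~(\ref{duh}) gives $|A(t)|\leq C\int_0^\infty e^{-\gamma s}|A(t-s)|\,ds$, so $R=O(\Delta^{-1/3})$.
For large $\Delta$, Eq.~(\ref{volt}) then forces $R=0$.

Equation~(\ref{c}) gives $c\to2V\langle a^\dagger Y\rangle_0$.
Differentiating $\cL_0\sigma=0$ with respect to $V$ and pairing with $h$ gives $\partial\nmf/\partial V=-2\langle a^\dagger Y\rangle_0$.
Finally, by Eq.~(\ref{nmf}), $-2\,\partial\nmf/\partial\beta$ is the covariance of the strictly increasing functions $k$ and $\sum_{i<k}(\beta+i)^{-1}$, which is positive.

\subsection{Proof of Theorem 5}

The assumptions imply $\kappa>2V\geq2G$.
Let $\phi_t$ solve Eq.~(\ref{psi}) with $\phi_0=1$, so that $\phi_t\geq0$.
For $n\geq1$, the difference $\phi_t(0)-\phi_t(n)$ solves the same equation with zero initial data and the added source
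\[
\kappa n\phi_t(0)-2G[\phi_t(0)-\phi_t(1)]\geq0.
\]
It vanishes at $n=0$, so $0\leq\phi_t(n)\leq\phi_t(0)$.

Up to a phase, $\partial a_t=(n+1)\phi_t(n)-n\phi_t(n-1)$ and $\partial'a_t=[\phi_t(n+1)-\phi_t(n)]a^2$.
The first has modulus at most $[1+n(n-1)]\phi_t(0)$.
Hence
\begin{equation}
|\mu(\partial a_t)|+|\mu(\partial'a_t)|\leq(1+m_2+\sqrt{m_2})\,\phi_t(0).
\label{gain}
\end{equation}
Using $|A^*\mu(a^\dagger a^2)|\leq m_1\sqrt{m_2}$ and $m_1\leq1+G/\kappa$ in Eq.~(\ref{m2}) shows that $m_2\leq y^2$ on every complete solution.

Let $I_n=\int_0^\infty\phi_t(n)\,dt$.
Integrating Eq.~(\ref{psi}) at $n=0$ and $n=1$ gives
\[
(V+\tfrac32G)I_0=1+2GI_1,\qquad(\kappa+3V+\tfrac52G)I_1=1+2VI_0+3GI_2\leq1+(2V+3G)I_0.
\]
Eliminating $I_1$ yields $VI_0(1+y+y^2)\leq q$.
Equations~(\ref{duh}) and (\ref{gain}) now give $R\leq qR$, which proves (S2).
Applied to $\sigma$, Eq.~(\ref{gain}) gives $\|K\|_1\leq q$, which proves (S1).

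It remains to bound $\delta$.
Taking differences in the equation for $h$, we find
\[
(n+1)(G+2V+\kappa n)d_n=1+G(n+2)d_{n+1}-2(\kappa-V)nd_{n-1}+\kappa n(n-1)d_{n-2}.
\]
The coefficient on the left exceeds the sum of the moduli of the three coefficients on the right by $2V(2n+1)-G$.
Evaluate this equation at a maximum of $|d_n|-\eta n$ and let $\eta\downarrow0$.
This gives $\sup|d_n|\leq\max\{d_0,1/(6V-G)\}$, which equals $d_0$ by Eq.~(\ref{stat}).
Thus $|\psi|\leq2$.

The killing rate in Eq.~(\ref{psi}) is positive, and it is at least $\kappa$ for $n\geq1$.
Since $\psi(0)=0$, it follows that $\int_0^\infty|\psi_t(n)|\,dt\leq2/\kappa$.
Moreover,
\[
|K_U(t)|\leq V\sum_n|\psi_t(n)|\,(n+1)(p_n-p_{n+1}).
\]
The weights $(n+1)(p_n-p_{n+1})$ sum to one, and they are nonnegative because flux balance gives $Gp_n\geq2Vp_{n+1}$.
Hence $\|K_U\|_1\leq2V/\kappa$.
Equations~(\ref{sign}) and (\ref{stat}) give $\delta\leq\delta_0<1$, so $c>0$.

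\end{document}
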